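\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\begin{document}

\title{Indecomposable 1-factorizations and designs of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is a constant $c>0$ such that, for large $n$, the complete multigraph $\lambda K_{2n}$ has an indecomposable 1-factorization for every $\lambda\le (cn)^{n^2}$, and has none for $\lambda>n^{n^2}$. Earlier constructions had $\lambda=O(n)$. We obtain simple indecomposable 1-factorizations for every $\lambda$ up to $n^{(1-o(1))n}$, where the exponent is again best possible. For fixed $k>t\ge2$, we also show that the largest index of an indecomposable $t$-$(v,k,\lambda)$ design is $2^{\Theta(v^t)}$.
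\end{abstract}

\section{Introduction}

A \emph{1-factorization} of $\lambda K_{2n}$ is a multiset of perfect matchings of $K_{2n}$, called factors, which covers every edge exactly $\lambda$ times. The number $\lambda$ is its \emph{index}. The factorization is \emph{simple} if no factor is repeated, and \emph{indecomposable} if it contains no 1-factorization of index $\mu$ with $0<\mu<\lambda$. Every 1-factorization splits into indecomposable ones, and by Gordan's lemma there are only finitely many of these for each $n$. Let $\Lambda(n)$ be the largest of their indices.

Indecomposable 1-factorizations were studied by Colbourn, Colbourn and Rosa \cite{CCR} in 1985, and further families were found by Archdeacon and Dinitz \cite{AD1} and by Chu \cite{Chu}, among others. Baartmans and Wallis \cite{BW} proved that
\[
\Lambda(n)<[n(2n-1)]^{n(2n-1)}\binom{2n^3+n^2-n+1}{2n^2-n}=n^{(6+o(1))n^2}.
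\]
In the other direction, Bonvicini and Rinaldi \cite{BR} showed that for $n\ge18$ every index $\lambda\le2n$ occurs, and that every $\lambda\le 2\lfloor n/2\rfloor-1$ occurs for a simple indecomposable factorization. They asked whether the upper bound can be lowered. All the constructions that we know of have $\lambda=O(n)$, so a very wide gap remained in the following problem.

\begin{problem}\label{prob}
How large is $\Lambda(n)$, and for which $\lambda$ does $\lambda K_{2n}$ have an indecomposable 1-factorization?
\end{problem}

The same question arises for designs. A \emph{$t$-$(v,k,\lambda)$ design} is a multiset of $k$-subsets (blocks) of a $v$-set which covers every $t$-subset exactly $\lambda$ times. Simple and indecomposable designs are defined as above. The index of a design must be \emph{admissible}, that is, $\binom{k-i}{t-i}$ must divide $\lambda\binom{v-i}{t-i}$ for $0\le i<t$. There are finitely many indecomposable designs for given $t,k,v$, and they have been enumerated in some small cases (see \cite{Gr}). For triple systems, where $(t,k)=(2,3)$, the problem goes back to Kramer \cite{Kr}. Archdeacon and Dinitz \cite{AD2} showed that simple indecomposable triple systems exist for every admissible $\lambda$ once $v$ is large in terms of $\lambda$; see also Zhang \cite{Zh}.

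Our main result determines $\Lambda(n)^{1/n^2}$ up to a constant factor, and shows that no index below the lower bound is missing.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all large $n$. The multigraph $\lambda K_{2n}$ has an indecomposable 1-factorization for every positive integer $\lambda\le(cn)^{n^2}$, and has none for $\lambda>n^{n^2}$.
\end{theorem}

An edge of $K_{2n}$ lies in $(2n-3)!!=1\cdot3\cdots(2n-3)=n^{(1+o(1))n}$ perfect matchings, so this bounds the index of a simple 1-factorization. We come close to this bound.

\begin{theorem}\label{thm:simple}
For all large $n$ and every positive integer $\lambda\le(2n-3)!!\,n^{-2\sqrt n}$, the multigraph $\lambda K_{2n}$ has a simple indecomposable 1-factorization.
\end{theorem}

For designs we prove the following. All logarithms are to base $2$.

\begin{theorem}\label{thm:design}
For all $k>t\ge2$ there are $c,C>0$ such that the following holds for all large $v$. An indecomposable $t$-$(v,k,\lambda)$ design exists for every admissible $\lambda$ with $1\le\lambda\le2^{cv^t}$, and for no $\lambda>2^{Cv^t}$. If in addition $v\ge C\lambda(\log\lambda)^{1/t}$, then the design can be taken to be simple.
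\end{theorem}

The last assertion extends the theorem of Archdeacon and Dinitz to all $t$ and $k$. We claim no improvement for simple triple systems.

\section{Proofs}

The upper bounds follow from a standard determinant argument, of the kind used for indecomposable regular hypergraphs (see \cite{AB,AV}). We write $\mathbf 1$ for the all-ones vector.

\begin{lemma}\label{lem:upper}
Let $A$ be a $0/1$ matrix of rank $\rho$ with $p$ columns, each containing exactly $b\ge1$ ones. Suppose that $x\ge0$ is an integer vector with $Ax=\lambda\mathbf 1$ and $\lambda>pb^{\rho/2}$. Then $Ax'=\mu\mathbf 1$ for some integer vector $0\le x'\le x$ and some $0<\mu<\lambda$.
\end{lemma}

\begin{proof}
The polytope $\{y\ge0:Ay=\mathbf 1\}$ has dimension less than $p$, so $x/\lambda$ is a convex combination of at most $p$ of its vertices. Hence $x\ge(\lambda/p)y$ for some vertex $y$. By Cramer's rule, $\mu y$ is integral, where $\mu$ is the absolute value of a non-zero minor of $A$. Hadamard's inequality gives $\mu\le b^{\rho/2}<\lambda/p$, so we may take $x'=\mu y$.
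\end{proof}

For the lower bound in Theorem~\ref{thm:main}, we encode $\lambda$ in a system of about $2n^2$ linear equations. We then represent each equation by a 4-cycle in a 1-factorization of $K_{2n}$.

A \emph{$0/1$ system} is a finite list of equations in real variables, each stating that the sum of some distinct variables is zero. Adding a new variable $y$ and an equation $y+x_1+\dots+x_l=0$ imposes no condition on the old variables. With $O(1)$ such steps we can create a new variable equal to $-x$, to $x$, to $2x$, or to the sum of any set of old variables.

\begin{lemma}\label{lem:pad}
For every integer $a\ge1$ there is a $0/1$ system with $O(\log 2a)$ equations whose solution space is spanned by a single integer vector with the following properties. A distinguished variable has value $1$, the positive entries sum to $a$, and the negative entries sum to at least $-a$.
\end{lemma}

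\begin{proof}
For $a\le2$ take the equations $x_i+y=0$ for $0\le i<a$. Otherwise choose $j\ge1$ with $2^{j+1}-1\le a<2^{j+2}-1$ and take
\[
x_i+y_i=0,\qquad x_i'+y_i=0,\qquad x_i+x_i'+y_{i+1}=0\qquad(0\le i<j).
\]
In both cases $x_0$ is distinguished. In the second case $x_0=1$ forces $x_i=x_i'=2^i$ and $y_i=-2^i$. The negative entries sum to $-(2^{j+1}-1)$, and the positive ones to $2^{j+1}-2$. Write $a-2^{j+1}+2\le 2^{j+1}$ as a sum of at most $j+1$ terms $2^i$ with $0\le i\le j$. For each term add a new variable $x$ and the equation $x+y_i=0$.
\end{proof}

The next lemma performs a division by $m^{(1/2-o(1))m}$ with fewer than $m$ equations. It uses the following theorem of Alon and V\~u \cite{AV}, which builds on a construction of H\aa stad \cite{Ha}. Their bound is $\ell^{\ell/2}2^{-(2+o(1))\ell}$.

\begin{theorem}\label{thm:AV}
There is $c_0>0$ such that for every large $\ell$, some invertible $\ell\times\ell$ matrix with entries in $\{0,1\}$ has an entry of absolute value at least $(c_0\ell)^{\ell/2}$ in its inverse.
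\end{theorem}

\begin{lemma}\label{lem:div}
There is $c_1>0$ such that for every large $m$ there is an integer $D\ge(c_1m)^{m/2}$ with the following property. For each integer $0\le d<D$ there is a $0/1$ system with fewer than $m$ equations and at most $m+1$ variables, including four distinct variables $u,w,u',w'$, such that:
\begin{enumerate}
\item[(i)] every real pair $(u,w)$ extends to a unique solution, and this has $u'=u$ and $w'=(w-du)/D$;
\item[(ii)] if $u=1$ and $w\ge0$ is an integer congruent to $d$ modulo $D$, then all entries of this solution are integers of absolute value $O(m^2(w+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=m-\lceil C_1\log m\rceil$ for a large absolute constant $C_1$. Let $A$ be given by Theorem~\ref{thm:AV}, and let $\beta=(A^{-1})_{ij}$ be the large entry. Let $b$ be the $i$th column of $A$, and let $B$ be obtained from $A$ by replacing this column with the $j$th unit vector. By Cramer's rule $\det B=\beta\det A\ne0$, and the $i$th entry of $B^{-1}b$ is $1/\beta$. So the least common denominator $D$ of the entries of $B^{-1}b$ is at least $|\beta|$. For a suitable $c_1$ this is at least $(c_1m)^{m/2}\ge2$.

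Let $\theta$ and $\theta'$ be the coordinatewise fractional parts of $B^{-1}b$ and $dB^{-1}b$. Then $B\theta$ and $B\theta'$ are integer vectors with entries in $[0,\ell]$. By the definition of $D$, there is an integer row vector $a$ with $a\theta\equiv1/D\pmod 1$. Subtracting an integer combination of rows of $B$ from $a$ preserves this congruence. We may therefore assume that $a=\xi B$ with $\xi\in[0,1)^\ell$, so that the entries of $a$ lie in $[0,\ell]$. Now $f=a\theta-1/D$ and $f'=a\theta'-d/D$ are integers in $[0,\ell^2]$.

Take a vector $y$ of $\ell$ new variables, and consider the equations
\begin{equation}\label{eq:div}
By-wB\theta+uB\theta'=0,\qquad w'=ay-fw+f'u,\qquad u'=u.
\end{equation}
The first says that $y=w\theta-u\theta'$, and the second then gives $w'=(w-du)/D$. In case (ii), the vector $y$ is integral with entries in $[0,w]$.

It remains to express \eqref{eq:div} as a $0/1$ system. Create variables equal to $\pm2^iu$ and $\pm2^iw$ for $1\le 2^i\le\ell^2$. Expanding the entries of $B\theta$ and $B\theta'$ in binary turns the first part of \eqref{eq:div} into $\ell$ equations of the required form. Next write $a=\sum_i2^ia^{(i)}$ with $O(\log\ell)$ vectors $a^{(i)}\in\{0,1\}^\ell$. Create variables equal to each $a^{(i)}y$, and obtain $ay$ by alternately doubling and adding. Finally create $w'$, using the binary expansions of $f$ and $f'$, and create $u'$.

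This takes $\ell+O(\log\ell)<m$ equations, and there are two more variables than equations. In case (ii), every variable is an integer of absolute value $O(\ell^2(w+1))$.
\end{proof}

We shall extend partial factorizations by a theorem of Cruse \cite{Cr}. We recall the short proof of the form that we need.

\begin{lemma}\label{lem:cruse}
Let $r\le2n$. A proper edge-colouring of $K_r$ with $2n-1$ available colours, in which every colour appears at least $r-n$ times, extends to a 1-factorization of $K_{2n}$.
\end{lemma}

\begin{proof}
Suppose that $r<2n$, and form a bipartite graph by joining each vertex to the colours missing at it. Vertices have degree $2n-r$. A colour appearing $e$ times has degree $r-2e\le2n-r$, with equality when $e=r-n$. By K\H onig's edge-colouring theorem, some matching covers all vertices and colours of degree $2n-r$. Use it to colour the edges to a new vertex. The hypothesis now holds for $r+1$, and we repeat.
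\end{proof}

Given a 1-factorization of $K_{2n}$, a \emph{switch} between two factors $F,F'$ is a 4-cycle $C\subseteq F\cup F'$. We identify edge sets with their indicator vectors and put $\sigma_C=(C\cap F')-(C\cap F)$, fixing an order of the two factors. \emph{Switching} $F$ or $F'$ along $C$ gives the perfect matching $F+\sigma_C$ or $F'-\sigma_C$, respectively. A factor can be switched along several vertex-disjoint switches at once. Note that distinct switches between the same two factors are vertex-disjoint.

\begin{lemma}\label{lem:base}
For every large $n$ there are a 1-factorization $\mathcal F$ of $K_{2n}$, a factor $F^*\in\mathcal F$, pairs $(F_j^+,F_j^-)$ of distinct factors in $\mathcal F\setminus\{F^*\}$ for $0\le j\le R$, and the following switches, all distinct:
\begin{itemize}
\item for $0\le j\le R$, a set $\mathcal C_j$ of $m_j\ge\sqrt n$ switches between $F_j^+$ and $F_j^-$;
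\item for $1\le j\le R$, two \emph{links} from $j-1$ to $j$, each consisting of two vertex-disjoint switches, one between $F^*$ and $F_{j-1}^+$ and one between $F^*$ and $F_j^+$.
\end{itemize}
They have the following properties.
\begin{enumerate}
\item[(a)] The factors in $\mathcal F$ and the vectors $\sigma_C$ of all these switches are linearly independent.
\item[(b)] A link switch between $F^*$ and $F_j^+$ is vertex-disjoint from every member of $\mathcal C_j$.
\item[(c)] The factors $F_0^+$ and $F_0^-$ belong to no other pair.
\item[(d)] $\sum_{j=1}^Rm_j\log m_j\ge2n^2\log n-O(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s=2^\kappa$ with $n^{1/4}\le s<2n^{1/4}$, and let $g$ be the largest odd integer with $gs\le2n-n^{3/4}$. Put $r=gs$, $\delta=2n-r$ and $h=\lfloor(r-n)/s\rfloor+1$. Then $\delta=(1+o(1))n^{3/4}$ and
\begin{equation}\label{eq:h}
r-\delta+2\le2hs\le r-\delta+2s.
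\end{equation}
In particular $2h<g$.

Let $X=\mathbb F_2^\kappa$, with unit vectors $e_1,\dots,e_\kappa$. We colour the complete graph on $\mathbb Z_g\times X$. For $p\in\mathbb Z_g$ and $1\le i\le h$, let $K(p,i)$ be the complete bipartite graph between $\{p+i\}\times X$ and $\{p-i\}\times X$. As $g$ is odd and $2h<g$, these graphs are edge-disjoint, and for fixed $p$ they are vertex-disjoint. Denote the edge of $K(p,i)$ joining $(p+i,x)$ to $(p-i,y)$ by $[x,y]$, and give it the colour $(p,x+y)$. Give the colour $*$ to all edges joining a vertex $(p,x)$ to $(p,x+e_1)$. So far we have used $r+1$ colours, each at least $r-n$ times.

By \eqref{eq:h}, the uncoloured edges form a regular graph of degree $r-2-2hs\in[\delta-2-2s,\delta-4]$. By Vizing's theorem it has a proper edge-colouring with $\delta-2$ new colours. We may assume that the class sizes differ by at most one, since otherwise we can exchange two colours on an alternating path to bring their sizes closer. The average size is at least
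\[
\frac r2-\frac{rs}{\delta-2}\ge\frac{r-\delta}2=r-n,
\]
so every class has at least $r-n$ edges. There are $2n-1$ colours in all, and Lemma~\ref{lem:cruse} extends the colouring to a 1-factorization $\mathcal F$. Let $F^*$ be the factor of colour $*$.

We next choose the sets $\mathcal C_j$. Consider an edge $[x,y]$ of $K(p,i)$, where $i<h$, such that $x_\tau=y_\tau=1$ for some $\tau$. Take the least such $\tau$. The edges
\[
[x,y],\quad[x+e_\tau,y],\quad[x+e_\tau,y+e_\tau],\quad[x,y+e_\tau]
\]
form a switch, which we say has \emph{level} $\tau$ and \emph{top edge} $[x,y]$. Group these switches according to their pair of colours $\{(p,a),(p,a+e_\tau)\}$, where $a_\tau=0$. Given such a pair, we obtain a switch by choosing any $i<h$ and any $x$ whose first non-zero coordinate is $\tau$, and putting $y=x+a$. So the group has size at least
\[
(h-1)2^{\kappa-\tau}\ge n2^{-\tau-1}\ge\sqrt n.
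\]
Let $\mathcal C_0$ be one group with $p=0$, let $\mathcal C_1,\dots,\mathcal C_R$ be all the groups with $p\ne0$, and let $F_j^\pm$ be the corresponding factors. Then (c) holds.

Put $T=(g-1)(h-1)s^2=2n^2-O(n^{7/4})$. There are exactly $\frac14(\frac34)^{\tau-1}T$ switches of level $\tau$ with $p\ne0$. Hence
\[
\sum_{j=1}^Rm_j\log m_j\ge T\sum_{\tau=1}^\kappa\frac14\Big(\frac34\Big)^{\tau-1}(\log n-\tau-1)\ge T\Big(\big(1-(3/4)^\kappa\big)\log n-5\Big).
\]
Since $\kappa\ge\frac14\log n$, this gives (d).

For the links we use the graphs $K(p,h)$. On the vertex set of $K(p,h)$, the colours $(p,a)$ and $*$ form $s/2$ vertex-disjoint switches. A factor equals $F_j^+$ for at most $\kappa$ values of $j$, so at most $4\kappa$ of these switches are needed. Any given 4-cycle meets at most four of them. As $s/2>4\kappa+4$, we can choose the links greedily, and (b) holds.

To prove (a), consider a linear relation. Every factor has an edge at a vertex outside $\mathbb Z_g\times X$, and this edge lies in no other factor and in no chosen switch. So the factors have coefficient zero. Every link switch has an edge in some $K(p,h)$ which lies in no other chosen switch, so it too has coefficient zero. In each remaining switch, the top edge $[x,y]$ has more non-zero coordinates than the other three edges, and distinct switches have distinct top edges. If some coefficient were non-zero, take such a switch whose top edge has the most non-zero coordinates. No other term of the relation could cancel that edge, a contradiction.
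\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:upper} to the matrix whose columns are the perfect matchings of $K_{2n}$. Here $b=n$ and $p=(2n-1)!!\le n^n$. Every column has equal degrees at all vertices, which gives $2n-1$ independent conditions, so $\rho\le(2n-1)(n-1)$. Thus $\Lambda(n)\le n^{n+\rho/2}\le n^{n^2}$.

For the construction, take the structure given by Lemma~\ref{lem:base}. We have $m_j\le n$, and $\sum_jm_j\le2n^2$ by (a). For $1\le j\le R$, let $D_j$ be given by Lemma~\ref{lem:div} with $m=m_j$. By (d) there is an absolute constant $c>0$ with $D_1\cdots D_R\ge(cn)^{n^2}$. Fix a positive integer $\lambda\le(cn)^{n^2}$.

We define a $0/1$ system $S$, made of parts $S_0,\dots,S_R$. If $\lambda\le n^5$, let $S_0$ be given by Lemma~\ref{lem:pad} with $a=\lambda$, call its distinguished variable $u_1$, and leave the other parts empty.

Otherwise write $\lambda=n^5N_1+N_0$, with $N_1\ge1$ and $1\le N_0\le n^5$. Define integers $N_2,\dots,N_{R+1}$ and $0\le d_j<D_j$ by
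\[
N_j=D_jN_{j+1}+d_j\qquad(1\le j\le R).
\]
As $N_1<D_1\cdots D_R$, we have $N_{R+1}=0$. Let $S_0$ be the disjoint union of two systems from Lemma~\ref{lem:pad}: one with $a=N_0$ and distinguished variable $u_1$, and one with $a=n^5$ and distinguished variable $w_1$. For $1\le j\le R$, let $S_j$ be the system from Lemma~\ref{lem:div} for $m_j$ and $d_j$, with $(u,w,u',w')=(u_j,w_j,u_{j+1},w_{j+1})$. Add the equation $w_{R+1}=0$ to $S_R$. For $1\le j\le R$, the variables $u_j,w_j$ are \emph{shared} by $S_{j-1}$ and $S_j$. Every other variable belongs to just one part.

In both cases $S_j$ has at most $m_j$ equations. For $j=0$ this is because $S_0$ has $O(\log n)$ equations.

\begin{claim}\label{cl:system}
The solution space of $S$ is spanned by an integer vector $z$ with $z_{u_1}=1$, which is non-negative on shared variables. In $S_0$, its positive entries sum to $\lambda$ and its negative entries sum to at least $-\lambda$. Moreover, $\sum_{j=1}^R\sum_{x\in S_j}|z_x|\le\lambda$, where $x$ runs over variables.
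\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:system}]
For $\lambda\le n^5$ this is Lemma~\ref{lem:pad}. Otherwise every solution has $u_j=u_1$ and $w_j=D_jw_{j+1}+d_ju_1$. Since $w_{R+1}=0$, this gives $w_j=N_ju_1$. Conversely, these values extend to a unique solution, and for $u_1=1$ it is integral. The positive entries in $S_0$ then sum to $N_0+n^5N_1=\lambda$, and the negative ones to at least $-\lambda$. By Lemma~\ref{lem:div}(ii), the last sum is at most $\sum_j(m_j+1)\cdot O(n^2N_1)=O(n^4N_1)$, which is less than $\lambda$ for large $n$.
\end{proof}

Assign distinct members of $\mathcal C_j$ to the equations of $S_j$. Assign the two links from $j-1$ to $j$ to the shared variables $u_j$ and $w_j$, if these are present. For each variable $x$ with $z_x\ne0$, take $|z_x|$ copies of each of the following matchings.
\begin{itemize}
\item For each part $S_j$ containing $x$, a matching $M_{x,j}$. Start from $F_j^+$ if $z_x>0$ and from $F_j^-$ if $z_x<0$. Switch along the switches assigned to the equations of $S_j$ containing $x$. If $x$ is shared, also switch along the switch at end $j$ of its link.
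\item If $x$ is shared, a matching $M_{x,*}$, obtained by switching $F^*$ along both switches of the link of $x$.
\end{itemize}
These are perfect matchings, by (b) and because shared variables are non-negative. We say that each is \emph{derived} from the factor that we started with. By (c) and Claim~\ref{cl:system}, at most $\lambda$ matchings are derived from any one factor, and exactly $\lambda$ from $F_0^+$. Add unswitched copies of each $F\in\mathcal F$, also regarded as derived from $F$, until exactly $\lambda$ matchings are derived from it. Call the resulting multiset $\mathcal G$. Its members keep the labels given to them above.

\begin{claim}\label{cl:indec}
$\mathcal G$ is an indecomposable 1-factorization of $\lambda K_{2n}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:indec}]
Let $\mathcal G'\subseteq\mathcal G$ contain $y_{x,j}$ copies of $M_{x,j}$ and $y_{x,*}$ copies of $M_{x,*}$. Write the sum of its members in terms of the vectors in (a). The coefficient of $F$ is the number of members derived from $F$. Up to sign, the switch at end $j$ of the link of $x$ has coefficient $y_{x,j}-y_{x,*}$, and the switch assigned to an equation $E$ of $S_j$ has coefficient $\sum_{x\in E}\operatorname{sgn}(z_x)y_{x,j}$. Here we put $y_{x,j}=y_{x,*}=0$ when $z_x=0$.

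Since $\mathbf 1=\sum_{F\in\mathcal F}F$, property (a) shows that $\mathcal G'$ is a 1-factorization of index $\mu$ if and only if every factor has coefficient $\mu$ and every switch has coefficient zero. This holds for $\mathcal G'=\mathcal G$ and $\mu=\lambda$, because $z$ solves $S$.

Now suppose that it holds for some $\mathcal G'$ and $\mu$. The links show that $z'_x=\operatorname{sgn}(z_x)y_{x,j}$ does not depend on $j$, and the other switches show that $z'$ solves $S$. Hence $z'=\varepsilon z$, where $\varepsilon=y_{u_1,0}\in\{0,1\}$. We added no unswitched copies of $F_0^+$, so its coefficient $\mu$ equals $\varepsilon\lambda$.
\end{proof}

This completes the proof of the theorem.
\end{proof}

To remove repeated factors, we embed a small indecomposable factorization in a larger one, as was done for $\lambda\le 2n-1$ in \cite{CCR}. By Theorem~\ref{thm:main}, the small one needs only $O(\sqrt n)$ vertices.

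\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $n'=\lceil3\sqrt n/2\rceil$, and split the vertex set into a set $U$ of size $2n'$ and its complement $W$. For large $n$ we have $\lambda\le n^n\le(cn')^{n'^2}$. So the complete graph on $U$ has an indecomposable 1-factorization $\mathcal G$ of index $\lambda$.

As $2n'\le n$, Lemma~\ref{lem:cruse} extends a 1-factorization of index one on $U$ to a 1-factorization of $K_{2n}$. Delete the edges inside $U$. This leaves a family $\mathcal M$ of $2n-1$ matchings which partition the remaining edges. Of these, $2n'-1$ are perfect matchings of $W$, and we call them \emph{short}. The others are perfect matchings of $K_{2n}$.

Under the permutations of $W$, a short matching has $Q=(|W|-1)!!$ images. Any other member of $\mathcal M$ has $|W|!/(2^qq!)\ge Q$ images, where $q=n-2n'$. Also
\[
Q\ge(2n-3)!!\,(2n)^{1-n'}\ge\lambda(2n)^2
\]
for large $n$. Suppose that fewer than $\lambda$ permuted copies of $\mathcal M$ have been chosen. A uniformly random permuted copy shares a matching with one of them with probability less than $\lambda(2n)^2/Q\le1$. We can therefore choose $\lambda$ copies in which all the matchings are distinct.

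Pair the $\lambda(2n'-1)$ short matchings in these copies with the members of $\mathcal G$, and replace each pair by its union. The result is a simple 1-factorization of $\lambda K_{2n}$. Any subfactorization restricts on $U$ to a subfactorization of $\mathcal G$ of the same index, so the result is indecomposable.
\end{proof}

We turn to designs. From now on $k>t\ge2$ are fixed, and implicit constants may depend on them. A \emph{$\lambda$-cover} of a $t$-uniform hypergraph $G$ is a multiset of $k$-vertex cliques of $G$ which covers every edge exactly $\lambda$ times.

\begin{lemma}\label{lem:gadget}
For every $\lambda\ge2$ there is a $t$-uniform hypergraph $G$ on $O((\log\lambda)^{1/t})$ vertices which has a $1$-cover, and has a $\lambda$-cover $\mathcal D$ with the following property. If an integer weighting of the cliques in $\mathcal D$ gives every edge of $G$ total weight $\mu$, then $\lambda$ divides $\mu$.
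\end{lemma}

\begin{proof}
Put $L=\lfloor\log\lambda\rfloor$. The binary expansion of $\lambda$ gives integers $1=a_0,\dots,a_L=\lambda$ with $a_{i+1}=2a_i+b_i$ and $b_i\in\{0,1\}$. Consider the equation $u_0+y_0=\mu$ together with, for $0\le i<L$,
\begin{gather*}
u_i+u_i'=\mu,\qquad u_i'+u_{i+1}=\mu,\\
x_i+y_i=\mu,\qquad x_i'+y_i=\mu,\qquad x_i+x_i'+b_iu_i+y_{i+1}=\mu,
\end{gather*}
where $y_L$ stands for $0$. By induction $u_i=u_0$ and $y_i=\mu-a_iu_0$, so $\mu=\lambda u_0$. Thus an integer solution exists only if $\lambda\mid\mu$. For $\mu=\lambda$ there is an integer solution $z$ with all entries in $[1,\lambda-1]$. Each variable occurs in at most three equations, each equation has at most four variables, and two variables occur together at most once.

We represent each variable by a trade made from two of the classical polynomial transversal designs. Fix a prime $p\ge k$ and distinct $\alpha_1,\dots,\alpha_k\in\mathbb F_p$. Identify a polynomial $f\in\mathbb F_p[Y]$ of degree at most $t$ with the block $\{(\alpha_i,f(\alpha_i)):1\le i\le k\}$. Let $T^-$ consist of the polynomials of degree less than $t$, and $T^+$ of the monic polynomials of degree $t$. By interpolation, each of these families covers every $t$-set with distinct first coordinates exactly once. The constant polynomials $0,1,2$ are disjoint blocks of $T^-$, which we call \emph{terminals}.

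For $1\le i\le t+1$ put $g_i=\prod_{l\le t+1,\,l\ne i}(Y-\alpha_l)$. Let $\Gamma$ be the bipartite graph joining each $f\in T^-$ to each $f+g_i\in T^+$. Adjacent blocks share a $t$-set.

\begin{claim}\label{cl:conn}
$\Gamma$ remains connected when any set of terminals is deleted.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:conn}]
The $g_i$ are linearly independent, so their differences generate the additive group $T^-$. Hence $\Gamma$ is connected. Suppose that a path contains $f+g_i,\ f,\ f+g_j$, where $f$ is a terminal. Choose $l\notin\{i,j\}$ and replace this segment by
\[
f+g_i,\quad f+g_i-g_l,\quad f+g_i+g_j-g_l,\quad f+g_j-g_l,\quad f+g_j.
\]
This avoids all terminals, since $g_i-g_l$ and $g_j-g_l$ have degree $t-1\ge1$.
\end{proof}

Take disjoint $k$-sets $B_E$, one for each equation $E$. For each variable $x$, take a copy $(T_x^+,T_x^-)$ of $(T^+,T^-)$. In this copy identify distinct terminals with the sets $B_E$ for which $E$ contains $x$, and let all other vertices be new. Two copies are then disjoint or meet in a single set $B_E$. Let $G_0$ consist of all $t$-sets covered by these blocks. It has bounded maximum degree and $O(\log\lambda)$ edges, and the set $\bigcup_xT_x^-$ is a $1$-cover of it.

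Let $\mathcal D_0$ contain each block of $T_x^+$ exactly $z_x$ times, and each block of $T_x^-$ other than the sets $B_E$ exactly $\lambda-z_x$ times. A $t$-subset of $B_E$ is covered $\sum_{x\in E}z_x=\lambda$ times. Any other edge lies in one copy only, and is also covered $\lambda$ times.

Suppose that an integer weighting of these blocks gives every edge weight $\mu$. If two blocks of one copy are adjacent in $\Gamma$ and neither is a set $B_E$, then their weights sum to $\mu$. By Claim~\ref{cl:conn}, the weight is constant on each $T_x^+$. The $t$-subsets of the sets $B_E$ show that these constants solve our equations. Hence $\lambda\mid\mu$.

Finally, we reduce the number of vertices by a harmonious colouring (cf.\ \cite{BCGR}). Colour the vertices of $G_0$ independently and uniformly with $q$ colours. Call it a bad event if two vertices of an edge get the same colour, or if two distinct edges get the same set of $t$ colours. Every bad event has probability $O(1/q)$, and for two disjoint edges the probability is at most $t!/q^t$. The bad events sharing a vertex with a given one therefore have total probability $O(1/q+(\log\lambda)/q^t)$. This is at most $1/4$ for a suitable $q=O((\log\lambda)^{1/t})$, so by the asymmetric Lov\'asz Local Lemma some colouring avoids all bad events.

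Identify vertices of the same colour. As $t\ge2$, every block keeps $k$ distinct vertices. Distinct edges remain distinct, and hence so do distinct blocks, with the same incidences between edges and blocks. The images $G$ and $\mathcal D$ of $G_0$ and $\mathcal D_0$ have the required properties.
\end{proof}

We complete $\mathcal D$ to a design using the following result of Glock, K\"uhn, Lo and Osthus. It is a special case of \cite[Theorem~1.1]{GKLO}, with density $p=1$. For bounded $\lambda$ it is due to Keevash \cite{Ke}.

\begin{theorem}\label{thm:GKLO}
There is $\gamma=\gamma(k,t)>0$ such that the following holds for all large $v$ and all $\lambda\le\gamma v$. Let $H$ be a $t$-uniform hypergraph on $v$ vertices in which every $(t-1)$-set lies in at least $(1-\gamma)v$ edges. Suppose that $\binom{k-|I|}{t-|I|}$ divides $\lambda d_H(I)$ for every vertex set $I$ with $|I|<t$, where $d_H(I)$ is the number of edges containing $I$. Then $H$ has a $\lambda$-cover without repeated cliques.
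\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
By Lemma~\ref{lem:upper}, an indecomposable design has index at most $\binom vk\binom kt^{\binom vt/2}=2^{O(v^t)}$. For existence, the case $\lambda=1$ follows directly from Theorem~\ref{thm:GKLO}, so let $2\le\lambda\le2^{cv^t}$ be admissible.

Take $G$ and $\mathcal D$ from Lemma~\ref{lem:gadget}. If $c$ is small, then $G$ has at most $\gamma v/2$ vertices. Its complement $H$ in the complete $t$-uniform hypergraph on $v$ vertices then satisfies the degree condition of Theorem~\ref{thm:GKLO}. Since $G$ has a $1$-cover, $H$ satisfies the divisibility conditions for every admissible index. The admissible indices are the multiples of the least positive one, $\lambda_0$, and $\lambda_0\le\prod_{i<t}\binom{k-i}{t-i}$. So $H$ has a $\lambda_0$-cover. Repeating it $\lambda/\lambda_0$ times and adding $\mathcal D$ gives a $t$-$(v,k,\lambda)$ design. Only blocks of $\mathcal D$ cover edges of $G$, so the index of any subdesign is divisible by $\lambda$.

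For the last assertion, choose a prime $q$ with $\max(\lambda,k)<q\le2\max(\lambda,k)$. Let $G'$ have vertex set $V(G)\times\mathbb F_q$, and let its edges be all $t$-sets which project onto edges of $G$. The lifts of a clique of $G$ correspond to vectors in $\mathbb F_q^k$. For each $a\in\mathbb F_q$, evaluate the polynomials $aY^t+f$ with $\deg f<t$ at $k$ fixed distinct points. This gives a family of lifts which covers each lifted edge of the clique once, and different values of $a$ give disjoint families. In particular, $G'$ has a $1$-cover.

No clique occurs more than $\lambda<q$ times in $\mathcal D$. Using different values of $a$ for its copies, we obtain a $\lambda$-cover $\mathcal D'$ of $G'$ without repeated cliques. A $\mu$-cover contained in $\mathcal D'$ projects to a weighting that gives each edge of $G$ weight $\mu q^t$. Thus $\lambda\mid\mu q^t$, and so $\lambda\mid\mu$.

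If $v\ge C\lambda(\log\lambda)^{1/t}$ with $C$ large, then $G'$ has at most $\gamma v/2$ vertices and $\lambda\le\gamma v$. Applying Theorem~\ref{thm:GKLO} with index $\lambda$ to the complement of $G'$ completes $\mathcal D'$ to a simple indecomposable design.
\end{proof}

\section{Remarks}

Theorem~\ref{thm:main} is sharp up to the value of $c$, and gives $\log\Lambda(n)=n^2\log n+O(n^2)$. It leaves Problem~\ref{prob} open in the range $(cn)^{n^2}<\lambda\le n^{n^2}$. We do not know whether $\Lambda(n)^{1/n^2}/n$ converges, nor the best constants in Theorem~\ref{thm:design}.

The loss of $n^{2\sqrt n}$ in Theorem~\ref{thm:simple} comes from the factors which contain a perfect matching of the set $U$. It would be interesting to decide whether a simple indecomposable 1-factorization can contain a positive proportion of all perfect matchings of $K_{2n}$.

\begin{thebibliography}{99}

\bibitem{AB} N. Alon and K. A. Berman, Regular hypergraphs, Gordon's lemma, Steinitz' lemma and invariant theory, \emph{J. Combin. Theory Ser. A} 43 (1986), 91--97.

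\bibitem{AV} N. Alon and V. H. V\~u, Anti-Hadamard matrices, coin weighing, threshold gates and indecomposable hypergraphs, \emph{J. Combin. Theory Ser. A} 79 (1997), 133--160.

\bibitem{AD1} D. Archdeacon and J. H. Dinitz, Constructing indecomposable 1-factorizations of the complete multigraph, \emph{Discrete Math.} 92 (1991), 9--19.

\bibitem{AD2} D. Archdeacon and J. H. Dinitz, Indecomposable triple systems exist for all lambda, \emph{Discrete Math.} 113 (1993), 1--6.

\bibitem{BW} A. H. Baartmans and W. D. Wallis, Indecomposable factorizations of multigraphs, \emph{Discrete Math.} 78 (1989), 37--43.

\bibitem{BR} S. Bonvicini and G. Rinaldi, Indecomposable 1-factorizations of the complete multigraph $\lambda K_{2n}$ for every $\lambda\le2n$, arXiv:1611.03221.

\bibitem{BCGR} B. Bosek, S. Czerwi\'nski, J. Grytczuk and P. Rz\c{a}\.zewski, Harmonious coloring of uniform hypergraphs, \emph{Appl. Anal. Discrete Math.} 10 (2016).

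\bibitem{Chu} W. Chu, New constructions of simple and indecomposable 1-factorizations of complete multigraphs, \emph{J. Statist. Plann. Inference} 94 (2001), 181--196.

\bibitem{CCR} C. J. Colbourn, M. J. Colbourn and A. Rosa, Indecomposable 1-factorizations of the complete multigraph, \emph{J. Austral. Math. Soc. Ser. A} 39 (1985), 334--343.

\bibitem{Cr} A. B. Cruse, On embedding incomplete symmetric Latin squares, \emph{J. Combin. Theory Ser. A} 16 (1974), 18--22.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023); arXiv:1611.06827.

\bibitem{Gr} M. Gr\"uttm\"uller, On the number of indecomposable block designs, \emph{Australas. J. Combin.} 14 (1996), 181--186.

\bibitem{Ha} J. H\aa stad, On the size of weights for threshold gates, \emph{SIAM J. Discrete Math.} 7 (1994), 484--492.

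\bibitem{Ke} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{Kr} E. S. Kramer, Indecomposable triple systems, \emph{Discrete Math.} 8 (1974), 173--180.

\bibitem{Zh} X. Zhang, Constructions for indecomposable simple $(v,k,\lambda)$-BIBDs, \emph{Discrete Math.} 156 (1996).

\end{thebibliography}

\end{document}
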